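\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\hp}{\emptyset^{\prime}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\Bad}{\mathrm{Bad}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Question}{Question}

\begin{document}
\title{Relativized depth characterizes K-triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
An oracle can create depth, in the sense of Bennett, as well as destroy it. Bienvenu, Delle Rose and Merkle showed that the halting set and all Martin-L\"of random oracles make some shallow set deep, and that K-trivial oracles do not. We prove that the K-trivial oracles are the only exceptions: every $A$-deep set is deep if and only if $A$ is K-trivial.

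We then ask how much of an oracle can be read off from its deep sets. Any two oracles with the same deep sets are K-trivial relative to each other. In particular, they have the same prefix-free complexity up to a constant and the same random sets. They need not have the same Turing degree: almost every oracle has the same deep sets as some Turing incomparable oracle. The Turing degree is determined, however, once the amount of depth is taken into account.

Finally, we show that an oracle can preserve the depth of all sets without being truth-table reducible to a Martin-L\"of random set.

\section{Introduction}
Kolmogorov complexity measures how much information a string contains, but not how much work it takes to extract it. Bennett's logical depth~\cite{B} was designed to capture this work. A set, viewed as an infinite binary sequence, is deep if every computable limit on the decoding time makes the descriptions of its prefixes longer than optimal by an amount that tends to infinity. Other sets are called shallow. The halting set $\hp$ is deep, while computable and Martin-L\"of random sets are shallow~\cite{B,JLL}.

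Bienvenu, Delle Rose and Merkle~\cite{BDM} gave the decoder access to an oracle $A$, keeping the time bounds computable. Write $\D^A$ for the resulting class of deep sets and $\D$ for the unrelativized class. Since the oracle shortens both fast and slow descriptions, there are four possibilities: the classes are incomparable, $\D\subsetneq\D^A$, $\D^A\subsetneq\D$, or $\D^A=\D$. They placed $\hp$ in the first case and all ML-random oracles in the second, and noted that K-trivial oracles belong to the last two. Their two constructions of a shallow $A$-deep set use strong properties of the oracle. One needs $A$ to follow a universal martingale and to dominate all computable functions, and the other uses $A$ as a one-time pad. Neither applies to, say, a low c.e.\ set or a Cohen generic.

Our first result locates the boundary between the first two cases and the last two:
\[
\D^A\subseteq\D \quad\text{if and only if}\quad A\text{ is K-trivial}.
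\]
The K-trivial sets are known to be the oracles that compress no better than the empty set, and also those that derandomize no random set~\cite{N2005}. They are now also the oracles that create no depth. The difficulty is that an oracle which is not K-trivial may show its strength only at very sparse places, whereas a deep set has to be deep at almost every length. Section~\ref{sec:tool} develops a method for comparing two oracles, and Section~\ref{sec:create} uses it to prove the theorem. More generally, we determine when $\D^B\subseteq\D^A$ holds for oracles $A\le_{tt}B$. A sufficient condition, $A\equiv_T B$, was given in~\cite{BDM}. The exact condition is that $K^A$ and $K^B$ agree up to a constant.

Section~\ref{sec:same} concerns arbitrary pairs of oracles. We prove that $\D^A=\D^B$ forces each of $A$ and $B$ to be K-trivial relative to the other. So the deep sets of an oracle determine its complexity function and its random sets, and they determine the oracle itself up to countably many possibilities. They do not determine its Turing degree: every 2-random oracle has the same deep sets as a Turing incomparable one. On the other hand, two oracles that assign the same amount of depth to all strings are Turing equivalent.

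We do not characterize the opposite inclusion $\D\subseteq\D^A$, nor do we distinguish between the third and the fourth case. Section~\ref{sec:open} shows that the natural guess for the opposite inclusion, based on Bennett's weak depth, is wrong.

Several ingredients come from earlier work. Padding a shortest program by its running time is Solovay's device, used for time-bounded complexity in~\cite{HKM} and for shallow sets in~\cite[Section 1]{Li}. Our use of independent events is in the spirit of the proof by Kjos-Hanssen, Miller and Solomon~\cite{KMS} that LR- and LK-reducibility coincide. Deep sets were built block by block in~\cite{HKM,DMN,Li}, and the idea of making strings deep by compressing a set of small time-bounded weight appears in~\cite{Li} and~\cite{BP}. Theorem~\ref{thm:twins} uses the standard cost function construction (see~\cite[Chapter 5]{N2009}).

\section{Preliminaries}
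Our notation follows~\cite{DH,N2009}. We write $f\le^+g$ and $f\le^\times g$ for inequalities up to an additive and a multiplicative constant, $\sigma\preceq\tau$ for the prefix relation, and $\mu$ for the uniform measure. Time bounds are computable and nondecreasing. When we choose a value minimizing some quantity, ties are broken lexicographically.

\subsection{Kolmogorov complexity and semimeasures}
Fix a universal prefix-free oracle machine $\U$. We assume that a computation halting after $r$ steps has input and output of length at most $r$ and queries the oracle only below $r$. We also assume that every prefix-free oracle machine $M$ is simulated, by means of a prefix $\rho_M$, with a computable slowdown that does not depend on the oracle.

An \emph{$A$-program} for $\sigma$ is a string $p$ with $\U^A(p)=\sigma$. The complexity $K^A(\sigma)$ is the least length of such a program, and $K^{A,t}(\sigma)$ is the least length of one that halts within $t(|\sigma|)$ steps ($\infty$ if there is none). Put $\m^A=2^{-K^A}$ and $\m^{A,t}=2^{-K^{A,t}}$. The empty oracle is omitted. For a function $q$ on strings and a set $S$ of strings, $q(S)=\sum_{\sigma\in S}q(\sigma)$ is the \emph{$q$-weight} of $S$.

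\begin{Definition}
A function from strings to nonnegative rationals is \emph{$A$-fast} if its sum is finite and it can be computed with oracle $A$ within a computable time bound.
\end{Definition}

\begin{Lemma}\label{lem:coding}
\begin{enumerate}[(i)]
\item If $v\ge0$ is lower-semicomputable relative to $A$ and has finite sum, then $v\le^\times\m^A$.
\item Each $\m^{A,t}$ is $A$-fast. If $q$ is $A$-fast, then $q\le^\times\m^{A,t}$ for some $t$.
\end{enumerate}
\end{Lemma}

Part (i) is Levin's coding theorem. Part (ii) is its time-bounded form~\cite{JLL,BDM}. To see it, scale $q$ so that its sum is at most $1$, and apply the Kraft--Chaitin theorem to the requests $(\lceil-\log q(\sigma)\rceil,\sigma)$ with $q(\sigma)>0$, taken in order of length. The code of $\sigma$ is then found in time computably bounded in $|\sigma|$.

We also use the fact that a nonnegative lower-semicomputable function on Cantor space with finite $\mu$-integral is finite at every ML-random set.

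\subsection{Depth}
\begin{Definition}
Let $\delta^A_t(\sigma)=K^{A,t}(\sigma)-K^A(\sigma)$. A set $X$ is \emph{$A$-deep} if $\delta^A_t(X\uh n)\to\infty$ for every time bound $t$, and \emph{$A$-shallow} otherwise. The class of $A$-deep sets is denoted by $\D^A$.
\end{Definition}

Note that $\delta^A_t\ge0$ and that $\delta^A_t$ can only decrease when $t$ increases. The following form of the Slow Growth Law, and its proof, are due to Bienvenu and Porter~\cite{BP}.

\begin{Lemma}\label{lem:sgl}
Let $F$ be a computable map from a decidable set of strings to strings, such that $|\sigma|$ is bounded by a computable function of $|F(\sigma)|$. For every $t$ there is $t'$ with $\delta^A_{t'}(F(\sigma))\le^+\delta^A_t(\sigma)$ on the domain of $F$.
\end{Lemma}
\begin{proof}
The function $q(\rho)=\m^{A,t}(F^{-1}(\rho))$ is $A$-fast, so $q\le^\times\m^{A,t'}$ for some $t'$. Give each $\sigma$ in the domain with $\m^{A,t}(\sigma)>0$ the weight $\m^{A,t}(\sigma)\,\m^A(F(\sigma))/q(F(\sigma))$. These weights are lower-semicomputable relative to $A$ and have sum at most $1$, so they are $\le^\times\m^A(\sigma)$. Now take logarithms.
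\end{proof}

The next lemma is our only source of deep strings.

\begin{Lemma}\label{lem:light}
Let $(G_k)$ be uniformly $A$-c.e.\ sets of strings with $\m^{A,t}(G_k)\le2^{1-k}$, and let $d\in\N$. For all large enough $k$, every $\sigma\in G_k$ satisfies $\delta^A_t(\sigma)\ge d$.
\end{Lemma}
\begin{proof}
The function $\sigma\mapsto\m^{A,t}(\sigma)\sum_{k:\sigma\in G_k}k$ is lower-semicomputable relative to $A$ and has finite sum. By Lemma~\ref{lem:coding}, $\delta^A_t(\sigma)\ge\log k-O(1)$ for $\sigma\in G_k$.
\end{proof}

\subsection{K-triviality}
A set $B$ is \emph{K-trivial relative to $A$} if $K^A(B\uh n)\le^+K^A(n)$ for all $n$. We use the relativized forms of two known theorems. They are proved in~\cite{N2009}, and in the tutorial~\cite{BS}.

\begin{Theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item (Nies and Hirschfeldt~\cite{N2005}) $B$ is K-trivial relative to $A$ if and only if $K^A\le^+K^{A\oplus B}$.
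\item (Chaitin) If $B$ is K-trivial relative to $A$, then $B\le_TA'$.
\end{enumerate}
\end{Theorem}

\section{Sets that are deep for one oracle and shallow for another}\label{sec:tool}
In this section we try to build a $B$-deep, $A$-shallow set by finite extensions. If no such set exists, the construction gets stuck, and we show that this yields short $A$-descriptions of information held by $B$.

Fix oracles $A$ and $B$ and a constant $c_0$. Call an $A$-program $p$ \emph{economical} if $K^A(p)\ge|p|-c_0$. A shortest $A$-program $p$ for $y$ satisfies $K^A(p)\ge^+K^A(y)=|p|$, so we may assume that all shortest programs are economical.

Fix also a sequence $t_0\le t_1\le\cdots$ of time bounds such that every time bound is below some $t_i$. Put $w_i=\m^{B,t_i}$, and call $\sigma$ \emph{$i$-deep} if $\delta^B_{t_i}(\sigma)\ge i$. Every string is $0$-deep, and $(i+1)$-deep strings are $i$-deep. A set is $B$-deep if and only if, for each $i$, almost all of its prefixes are $i$-deep.

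\subsection{Blocks and shallow strings}
Let $L_1=1$, and for $j\ge1$ let
\[
N_j=2^{3L_j},\qquad \ell_j=j(N_j+1),\qquad L_{j+1}=3L_j+2+j2^{\ell_j}.
\]
\emph{Block $j$} of a string consists of its bits at positions $L_j,\dots,L_{j+1}-1$. The first of these is the \emph{flag} of the block. Let
\[
R_j=\{\sigma: L_{j+1}\le|\sigma|<L_{j+2}\}
\]
be the set of strings whose last complete block is block $j$.

Let $\mathcal F_j$ be the set of strings of length $j2^{\ell_j}$. We view each $f\in\mathcal F_j$ as the table of a function from $\{0,1\}^{\ell_j}$ to $\{0,1\}^j$. For $|y|=L_j$, $|p|\le2L_j$ and $f\in\mathcal F_j$, put
\[
y\langle p,f\rangle=y\;1\;p\,1\,0^{2L_j-|p|}\;f .
\]
This string has length $L_{j+1}$, and its block $j$ has flag $1$. If moreover $\U^A(p)$ halts with output $y$ after exactly $s$ steps, let
\[
x(p,f)=y\langle p,f\rangle\,0^s .
\]
From $x(p,f)$ one can compute $j$, the index of the last block with flag $1$, and then $p$ and $f$.

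\begin{Lemma}\label{lem:shallow}
There are a time bound $t^*$ and constants $c_1,c^*$ with the following property. Let $p$ be an economical $A$-program for a string of length $L_j$, with $|p|\le2L_j$, and let
\[
\Bad(p)=\{f\in\mathcal F_j: K^A(p,f)<|p|+|f|-c_1\}.
\]
Then $\Bad(p)$ contains at most half of $\mathcal F_j$, and $\delta^A_{t^*}(x(p,f))\le c^*$ for all $f\in\mathcal F_j\smallsetminus\Bad(p)$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:coding}(i), $\sum_f2^{-K^A(p,f)}\le c\,\m^A(p)\le c\,2^{c_0-|p|}$ for a constant $c$. Hence $\Bad(p)$ contains at most a fraction $c\,2^{c_0-c_1}$ of $\mathcal F_j$, which is at most $1/2$ if $c_1$ is large.

Give each string $x(p,f)$ the weight $2^{-|p|-|f|}$, and all other strings weight $0$. The total weight is at most $\sum_{\U^A(p)\downarrow}2^{-|p|}\le1$. The weight function is $A$-fast, because $p$ has to be run for fewer than $|x(p,f)|$ steps. So $K^{A,t^*}(x(p,f))\le^+|p|+|f|$ for some $t^*$. For $f\notin\Bad(p)$ we also have $K^A(x(p,f))\ge^+K^A(p,f)\ge|p|+|f|-c_1$.
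\end{proof}

\subsection{The finite extension argument}
\begin{Definition}
A string $\tau$ is \emph{$i$-safe} if it has length $L_k$ for some $k$, and every $\sigma\succeq\tau$ of length less than $L_{k+1}$ is $i$-deep. An \emph{$i$-step} from an $i$-safe string $\tau$ is an $(i+1)$-safe string $\tau'\succ\tau$ such that
\begin{enumerate}[(i)]
\item every $\sigma$ with $\tau\preceq\sigma\preceq\tau'$ is $i$-deep, and
\item some $\sigma$ with $\tau\prec\sigma\preceq\tau'$ satisfies $\delta^A_{t^*}(\sigma)\le c^*$.
\end{enumerate}
An $i$-safe string from which there is no $i$-step is \emph{$i$-stuck}.
\end{Definition}

\begin{Lemma}\label{lem:stuck}
If $\D^B\subseteq\D^A$, then for some $i$ there are infinitely many $i$-stuck strings.
\end{Lemma}
\begin{proof}
Otherwise, choose for each $i$ a number $n_i$ larger than the length of every $i$-stuck string. Start at level $0$ with any string of length $L_k\ge n_0$; it is $0$-safe. At level $i$ we hold an $i$-safe string of length at least $n_i$, and we take an $i$-step from it. The new string is $(i+1)$-safe, hence also $i$-safe. We move to level $i+1$ if its length is at least $n_{i+1}$, and otherwise stay at level $i$.

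The lengths increase, so the level tends to infinity. The limit of these strings is $B$-deep by (i) and $A$-shallow by (ii).
\end{proof}

\subsection{What a stuck string reveals}
\begin{Definition}
Let $\tau$ be an $i$-stuck string of length $L_k$. A \emph{bridge} over $\tau$ is a string $y\succeq\tau$ of length $L_j$, for some $j\ge k$, such that $y\uh L_l$ is $i$-safe for $k\le l\le j$ and blocks $k,\dots,j-1$ of $y$ have flag $0$.
\end{Definition}

To take a step through a bridge, we append a program $p$ and a table $f$ as in Lemma~\ref{lem:shallow}. The oracle $B$ makes a small fraction of the tables deep, and selects them by their value at a point $\alpha_j$ that it knows. If $A$ has little information about $\alpha_j$, then some selected table is incompressible for $A$, and we have a step. The following lemma is the contrapositive.

\begin{Lemma}\label{lem:exit}
Let $i\in\N$, let $(\alpha_j)$ be a $B$-computable sequence of strings with $|\alpha_j|=\ell_j$, and let $h$ be a partial $B$-computable function. The following holds for all large enough $k$.

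Suppose that $\tau$ is $i$-stuck of length $L_k$, that $y$ is a bridge over $\tau$ of length $L_j$, and that $p$ is an economical $A$-program for $y$ with $|p|\le2L_j$. If $h(y,p)$ is defined and $\U^A(p)$ halts within $h(y,p)$ steps, then
\[
K^A(\alpha_j\mid p)\le2k .
\]
\end{Lemma}
\begin{proof}
We first define sets $G_k$. Given $k$, consider all pairs $(y,p)$ such that $|y|=L_j$ for some $j\ge k$, blocks $k,\dots,j-1$ of $y$ have flag $0$, $|p|\le2L_j$, and $h(y,p)$ is defined. For such a pair let $j'$ be least with $L_{j'}\ge L_{j+1}+h(y,p)$. For $v\in\{0,1\}^k$ put
\[
S(y,p,v)=\{\sigma: |\sigma|<L_{j'+1}\text{ and }\sigma\succeq y\langle p,f\rangle\text{ for some }f\in\mathcal F_j\text{ with }v\preceq f(\alpha_j)\}.
\]
For fixed $k$, these finite sets are pairwise disjoint. Indeed, a member determines $j$ as the least index $\ge k$ of a block with flag $1$, and then determines $y$, $p$, $f$ and $v$. Let $v(y,p)$ be the value of $v$ minimizing $w_{i+1}(S(y,p,v))$, and let $G_k$ be the union of the sets $S(y,p,v(y,p))$. The sets $G_k$ are uniformly $B$-c.e., and $w_{i+1}(G_k)\le2^{-k}$. By Lemma~\ref{lem:light}, all members of $G_k$ are $(i+1)$-deep if $k$ is large.

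Now let $\tau$, $y$ and $p$ be as in the statement. We claim that every $f\in\mathcal F_j$ with $v(y,p)\preceq f(\alpha_j)$ lies in $\Bad(p)$. Suppose that some such $f$ does not. The string $x(p,f)$ has length at most $L_{j'}$; let $\tau'$ be its extension by zeros to length $L_{j'}$. Every extension of $y\langle p,f\rangle$ of length less than $L_{j'+1}$ lies in $G_k$. So $\tau'$ is $(i+1)$-safe, and its prefixes of length at least $L_{j+1}$ are $i$-deep. Its prefixes of length in $[L_k,L_{j+1})$ are $i$-deep because $y$ is a bridge. Finally, $\delta^A_{t^*}(x(p,f))\le c^*$ by Lemma~\ref{lem:shallow}. Thus $\tau'$ is an $i$-step from $\tau$, a contradiction.

By the claim, $\alpha_j$ belongs to
\[
Q=\{\alpha\in\{0,1\}^{\ell_j}:(\exists v\in\{0,1\}^k)(\forall f\in\mathcal F_j)\,[\,v\preceq f(\alpha)\rightarrow f\in\Bad(p)\,]\}.
\]
The values of a uniformly random $f$ at distinct points are independent. So if $Q$ had at least $2^k$ elements, the fraction of tables outside $\Bad(p)$ would be at most $(1-2^{-k})^{2^k}<1/2$, contrary to Lemma~\ref{lem:shallow}. Hence $|Q|<2^k$.

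The set $Q$ is $A$-c.e.\ uniformly in $p$ and $k$, since running $p$ gives $j$. Describing $\alpha_j$ by $k$ and by its position in the enumeration, we get $K^A(\alpha_j\mid p)\le k+2\log k+O(1)$. This is at most $2k$ for large $k$.
\end{proof}

\section{Oracles that create no depth}\label{sec:create}
Lemma~\ref{lem:exit} bounds the complexity of a prefix of $B$ by the complexity of a bridge. To show that $B$ is K-trivial, we therefore need bridges of length $L_j$ whose complexity exceeds that of $j$ only by a constant. This seems to require knowledge of $B$, since a bridge has to be deep relative to $B$ along its whole length.

We get around this in two stages. First, the lemma itself confines the relevant information about $B$ to a c.e.\ list of candidates, and a single block can be made to serve all candidates at once. Second, at any given time the true candidate may not yet have been enumerated. But $B$ knows when it will be, and can arrange that one short guess keeps the bridge deep across the whole stretch in question.

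\begin{Theorem}\label{thm:main}
If $A\le_TB$ and $\D^B\subseteq\D^A$, then $B$ is K-trivial relative to $A$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:stuck}, fix $i$ such that there are infinitely many $i$-stuck strings. Divide the $\ell_j$ bits after the flag of block $j$ into \emph{fields} of $j$ bits, numbered $0,\dots,N_j$. We call field $N_j$ the \emph{spare} field.

For $r<N_j$, let $a_{j,r}\in\{0,1\}^j$ be the value of $a$ minimizing the $w_i$-weight of
\[
\{\sigma\in R_j:\text{field $r$ of block $j$ of $\sigma$ equals }a\}.
\]
The minimum is at most $2^{-j}$. The strings
\[
\alpha_j=a_{j,0}\,a_{j,1}\cdots a_{j,N_j-1}\,(B\uh j)
\]
have length $\ell_j$ and form a $B$-computable sequence.

The list of candidates for $\alpha_j$ is $T_j=\{\alpha\in\{0,1\}^{\ell_j}:K^A(\alpha)<3L_j\}$. It has fewer than $N_j$ elements. Enumerate these lists uniformly relative to $A$, and number the elements of each list $0,1,\dots$ in order of appearance. If $\alpha_j\in T_j$, let $r_j$ be its number and $s_j$ the stage at which it appears. Since $A\le_TB$, both are partial $B$-computable functions of $j$. Put
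\[
G_j=\{\sigma\in R_j:\text{field $r_j$ of block $j$ of $\sigma$ equals }a_{j,r_j}\}
\]
if $\alpha_j\in T_j$, and $G_j=\emptyset$ otherwise. These sets are uniformly $B$-c.e., and $w_i(G_j)\le2^{-j}$.

A second family of sets uses the spare fields. Given $k$, let $b_0=k$, and let $b_{m+1}$ be the least $b>b_m$ such that $b\ge s_l$ for all $l$ with $k\le l<b_m$. The definition stops if one of these stages is undefined. Whenever $b_{m+2}$ is defined, let $v_m\in\{0,1\}^k$ be the value of $v$ minimizing the $w_i$-weight of
\[
S_m(v)=\Bigl\{\sigma\in\bigcup_{b_m\le l<b_{m+2}}R_l:\text{the spare field of block $b_m$ of $\sigma$ begins with }v\Bigr\}.
\]
Let $H_k=\bigcup_mS_m(v_m)$. The sets $H_k$ are uniformly $B$-c.e. Each $R_l$ occurs in the union above for at most two values of $m$, so $w_i(H_k)\le2^{1-k}$.

Now fix an $i$-stuck string $\tau$ of length $L_k$, with $k$ so large that:
\begin{itemize}
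\item all members of $H_k$, and of $G_j$ for $j\ge k$, are $i$-deep (Lemma~\ref{lem:light});
\item Lemma~\ref{lem:exit} holds for $i$, the sequence $(\alpha_j)$, and the partial $B$-computable function $h(y,p)$ giving the running time of $\U^A(p)$;
\item $3k<L_k$, and $K^A(y)\le2|y|$ whenever $|y|\ge L_k$.
\end{itemize}
Applying Lemma~\ref{lem:exit} to a shortest program for $y$ gives $K^A(\alpha_j)\le K^A(y)+2k+O(1)$, where the last constant depends only on $\U$. Taking $k$ above this constant as well, we have
\begin{equation}\label{eq:bridge}
K^A(\alpha_j)\le K^A(y)+3k\qquad\text{for every bridge $y$ over $\tau$ of length $L_j$.}
\end{equation}

For $j\ge k$, $n\in\N$ and $v\in\{0,1\}^k$, let $y(j,n,v)$ be $\tau$ followed by blocks $k,\dots,j-1$, where block $l$ is filled as follows. If element number $r$ of $T_l$ has appeared by stage $n$, cut it into segments of $l$ bits, numbered from $0$, and copy segment $r$ into field $r$. The spare field begins with $v$. All other bits, including the flag, are $0$. This string can be computed from $j$, $n$ and $v$ with oracle $A$.

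If $k\le l<j$ and $s_l\le n$, then field $r_l$ of block $l$ equals $a_{l,r_l}$. All strings in $R_l$ extending $y(j,n,v)\uh L_{l+1}$ then lie in $G_l$. Thus
\begin{equation}\label{eq:safe}
y(j,n,v)\uh L_{l+1}\text{ is $i$-safe whenever }k\le l<j\text{ and }s_l\le n.
\end{equation}

\medskip
\emph{Claim 1: $\alpha_j\in T_j$ for all $j\ge k$.}

\medskip
By induction, $s_l$ is defined for $k\le l<j$. Take $n$ above all these stages. By~\eqref{eq:safe}, $y(j,n,0^k)$ is a bridge over $\tau$; for $j=k$ it is $\tau$ itself. By~\eqref{eq:bridge}, $K^A(\alpha_j)\le2L_j+3k<3L_j$.

\medskip
\emph{Claim 2: for every $j>k$ there is $v\in\{0,1\}^k$ such that $y(j,j,v)$ is a bridge over $\tau$.}

\medskip
By Claim 1, all $b_m$ are defined. Let $m$ be least with $j\le b_{m+2}$. Then $b_m<j$, and $s_l\le j$ for $k\le l<b_m$. For $m=0$ this is trivial, and for $m>0$ it follows from $j>b_{m+1}$.

Let $y=y(j,j,v_m)$. For $k\le l<b_m$, the string $y\uh L_{l+1}$ is $i$-safe by~\eqref{eq:safe}. For $b_m\le l<j$ we have $l<b_{m+2}$, so every string in $R_l$ extending $y\uh L_{l+1}$ lies in $S_m(v_m)\subseteq H_k$. Again $y\uh L_{l+1}$ is $i$-safe. Hence $y$ is a bridge.

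\medskip
To finish, let $j>k$ and take $v$ as in Claim 2. Since $\tau$ and $k$ are fixed and $v$ ranges over a fixed finite set, \eqref{eq:bridge} gives
\[
K^A(B\uh j)\le^+K^A(\alpha_j)\le^+K^A(y(j,j,v))\le^+K^A(j).\qedhere
\]
\end{proof}

\begin{Corollary}\label{cor:tt}
Let $A\le_{tt}B$. Then $\D^B\subseteq\D^A$ if and only if $K^A\le^+K^B$.
\end{Corollary}
\begin{proof}
If $\D^B\subseteq\D^A$, then $K^A\le^+K^{A\oplus B}\le^+K^B$ by Theorems~\ref{thm:main} and~\ref{thm:known}(i). The converse is the argument of~\cite{BDM}. Each $\m^{A,t}$ is $B$-fast, so $K^{B,t'}\le^+K^{A,t}$ for some $t'$. Together with $K^A\le^+K^B$ this gives $\delta^B_{t'}\le^+\delta^A_t$.
\end{proof}

Taking $A=\emptyset$, we obtain the result announced in the title.

\begin{Theorem}\label{thm:ktriv}
Every $B$-deep set is deep if and only if $B$ is K-trivial.
\end{Theorem}

The theorem does not depend on the decision in~\cite{BDM} to keep the time bounds computable. Lemma~\ref{lem:light}, Section~\ref{sec:tool} and the proof of Theorem~\ref{thm:main} use only that each $w_i$ is $B$-computable, so the sequence $(t_i)$ may be taken cofinal among the $B$-computable time bounds. Hence, if $B$ is not K-trivial, there is a shallow set $X$ with $\delta^B_t(X\uh n)\to\infty$ for every $B$-computable $t$.

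\section{Oracles with the same deep sets}\label{sec:same}
We now drop all assumptions on how the two oracles are related, and ask what follows from $\D^A=\D^B$.

\subsection{The deep sets determine the complexity function}
The hypothesis $A\le_TB$ allowed $B$ to wait for computations with oracle $A$. Here we replace it by the inclusion $\D^A\subseteq\D^B$. This inclusion provides bridges that $A$ can produce within a computable time bound, for which $B$ can wait without any help.

\begin{Lemma}\label{lem:Z}
Suppose that $\D^A\subseteq\D^B$. For every $t$ and $d$ there is a set $Z\le_{tt}A$ such that $\delta^B_t(Z\uh n)\ge d$ for almost all $n$.
\end{Lemma}
\begin{proof}
Let $\beta_{i,j}\in\{0,1\}^j$ be the value of $\beta$ minimizing the $\m^{A,t_i}$-weight of the strings in $R_j$ whose block $j$ begins with $\beta$. The minimum is at most $2^{-j}$, and for fixed $i$ the sequence $(\beta_{i,j})_j$ is truth-table reducible to $A$. By Lemma~\ref{lem:light} there is $j_i$ such that, for $j\ge j_i$, every $\sigma\in R_j$ whose block $j$ begins with $\beta_{i,j}$ satisfies $\delta^A_{t_i}(\sigma)\ge i$.

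Suppose that the lemma fails for $t$ and $d$. We build a set $X$ in stages. At the start of stage $i$ we have a prefix of length $L_j$ with $j\ge j_i$. Extend it to a set $Z$ by filling each block $l\ge j$ with $\beta_{i,l}$ followed by zeros. Since $Z\le_{tt}A$, there is $n>L_j$ with $\delta^B_t(Z\uh n)<d$. End the stage with the prefix $Z\uh L_{j'}$, for some $j'\ge j_{i+1}$ with $L_{j'}\ge n$.

The set $X$ is $B$-shallow. It is also $A$-deep, because every prefix $\sigma$ whose last complete block was written at stage $i$ or later satisfies $\delta^A_{t_i}(\sigma)\ge i$. This contradicts $\D^A\subseteq\D^B$.
\end{proof}

\begin{Theorem}\label{thm:same}
If $\D^A=\D^B$, then each of $A$ and $B$ is K-trivial relative to the other.
\end{Theorem}
\begin{proof}
By symmetry it suffices to show that $B$ is K-trivial relative to $A$.

Consider the following prefix-free oracle machine $M$. On input $p'$ it runs $\U(p')$ with its own oracle. Suppose that this halts after $s$ steps and outputs a triple $(e,\tau,r)$ with $|\tau|=L_k$. Then $M$ sets $j=k+r+s$ and outputs $\tau$ followed by blocks $k,\dots,j-1$. Block $l$ consists of the flag $0$, then the first $L_l$ bits computed by the $e$-th oracle machine, then zeros.

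If $p'$ is a shortest $A$-program, then $K^A(\rho_Mp')\ge^+K^A(p')\ge^+|p'|$. We choose the constant $c_0$ of Section~\ref{sec:tool} so that all such programs $\rho_Mp'$ are economical. Then, by Lemma~\ref{lem:stuck}, we fix $i$ such that there are infinitely many $i$-stuck strings.

For $\sigma\in R_l$, let $F(\sigma)$ be the $L_l$ bits following the flag of block $l$. By Lemma~\ref{lem:sgl} there are $t$ and $c$ with $\delta^B_t(F(\sigma))\le\delta^B_{t_i}(\sigma)+c$. Take $Z$ from Lemma~\ref{lem:Z}, with $d=i+c$. Then, for all large enough $l$,
\begin{equation}\label{eq:Z}
\text{every $\sigma\in R_l$ with $F(\sigma)=Z\uh L_l$ is $i$-deep.}
\end{equation}

Let $e$ be the index of a machine computing $Z$ from $A$ within a computable time bound. There is a computable function $g$ such that, whenever $\U^A(p')$ is a triple $(e,\tau,r)$ as above, $\U^A(\rho_Mp')$ halts within $g(j)$ steps, where $j$ is the number chosen by $M$. This holds because $e$ is fixed and $k,r,s\le j$. Put $h(y,p)=g(j)$ for $|y|=L_j$, and $\alpha_j=B\uh\ell_j$. Fix an $i$-stuck string $\tau$ of length $L_k$, with $k$ so large that Lemma~\ref{lem:exit} holds for these data, \eqref{eq:Z} holds for $l\ge k$, and $|\rho_M|\le L_k$.

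Given $r$, let $p'$ be a shortest $A$-program for $(e,\tau,r)$, and let $p=\rho_Mp'$. By~\eqref{eq:Z}, the output of $p$ is a bridge over $\tau$, of length $L_j$ say. Also $|p|\le|\rho_M|+s\le2L_j$. So $K^A(\alpha_j\mid p)\le2k$ by Lemma~\ref{lem:exit}. Since $r\le\ell_j$, and $r$ is computed from $p$ with oracle $A$, we obtain
\[
K^A(B\uh r)\le^+|p|+2k\le^+K^A(e,\tau,r)\le^+K^A(r),
\]
with constants independent of $r$.
\end{proof}

\begin{Corollary}\label{cor:LK}
If $\D^A=\D^B$, then $K^A$, $K^B$ and $K^{A\oplus B}$ agree up to an additive constant, and $A$ and $B$ have the same ML-random sets. For each $A$, only countably many oracles $B$ satisfy $\D^A=\D^B$.
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{thm:known}, and recall that $X$ is ML-random relative to $A$ if and only if $K^A(X\uh n)\ge^+n$.
\end{proof}

The converse of Theorem~\ref{thm:same} fails, even for Turing equivalent oracles. The halting set is deep, hence deep relative to Chaitin's $\Omega$, but it is $\hp$-shallow~\cite{BDM}.

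\subsection{The deep sets do not determine the Turing degree}
Let $\omega^Y(r)$ be the sum of $2^{-|p|}$ over all $p$ such that $\U^Y(p)$ halts after exactly $r$ steps. Let $\omega^Y(r,\sigma)$ be the part of this sum that comes from programs for $\sigma$. Both are computable from $Y\uh r$ and their other arguments, and $\sum_r\omega^Y(r)\le1$.

We change a random oracle on a noncomputable c.e.\ set. A fast program for one of the two oracles can be translated into a fast program for the other, unless the c.e.\ set changes late below its use. We make such late changes so rare that the programs they affect are far from optimal.

\begin{Theorem}\label{thm:twins}
There is a noncomputable c.e.\ set $C$ such that $\D^A=\D^{A\triangle C}$ for every $A$ that is ML-random relative to $C$. In particular, every 2-random oracle has the same deep sets as some Turing incomparable oracle.
\end{Theorem}
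\begin{proof}
The numbers $\bar\omega(r)=\int\omega^Y(r)\,d\mu(Y)$ are computable rationals with sum at most $1$. Let $(W_e)$ list the c.e.\ sets. At stage $s$, consider each $e<s$ that has not yet acted. If $W_{e,s}$ contains an $x$ with $2e<x<s$ and $\sum_{x<r<s}\bar\omega(r)\le4^{-e}$, then $e$ acts: we put the least such $x$ into $C$ and set $x_e=x$ and $s_e=s$. The tails of $\sum\bar\omega(r)$ tend to $0$, so $C$ meets every infinite c.e.\ set. As $C$ is coinfinite, it is not computable. Let $C_s$ be the part of $C$ enumerated by the end of stage $s$.

Put $E(r)=\{e:e\text{ acts and }x_e<r<s_e\}$ and $\theta(r)=1+\sum_{e\in E(r)}2^e$. Then $\theta$ is lower-semicomputable, and
\[
\sum_r\theta(r)\bar\omega(r)\le1+\sum_e2^e4^{-e}=3 .
\]
The sets $\Gamma_r=\{C_s\uh r:s\ge r\}$ are uniformly c.e. Each $\Gamma_r$ contains $C\uh r$ and has at most $1+|E(r)|\le\theta(r)$ elements. Define
\[
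u^Y(\sigma)=\sum_r\theta(r)\,\omega^Y(r,\sigma),\qquad
v^Y(\sigma)=\sum_r\sum_{\gamma\in\Gamma_r}\omega^{Y\triangle\gamma}(r,\sigma),
\]
where $\gamma$ is identified with a finite set. The map $Y\mapsto Y\triangle\gamma$ preserves $\mu$. So $\sum_\sigma u^Y(\sigma)$ and $\sum_\sigma v^Y(\sigma)$ are lower-semicomputable functions of $Y$ with integral at most $3$. For ML-random $Y$ they are finite, and then $u^Y\le^\times\m^Y$ and $v^Y\le^\times\m^Y$.

Let $A$ be ML-random relative to $C$. Then so is $B=A\triangle C$, and the roles of $A$ and $B$ are symmetric. Since $v^B\ge\m^A$ and $v^A\ge\m^B$, the functions $K^A$ and $K^B$ agree up to a constant.

Suppose that $X$ is $A$-shallow. Then there are $t$ and $c$ such that, for infinitely many $n$, some $A$-program $p$ for $X\uh n$ has length at most $K^A(X\uh n)+c$ and running time $r$ with $n\le r\le t(n)$. For these $n$,
\[
\theta(r)2^{-|p|}\le u^A(X\uh n)\le^\times\m^A(X\uh n)\le2^{c-|p|},
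\]
so $\theta(r)$ is bounded. Thus $E(r)$ is contained in a fixed finite set. Each $e$ belongs to $E(r)$ for only finitely many $r$, so $E(r)=\emptyset$ once $n$ is large. In that case $C_r\uh r=C\uh r$, so $p$ contributes $2^{-|p|}$ to the value at $X\uh n$ of
\[
q(\sigma)=\sum_{r\le t(|\sigma|)}\omega^{B\triangle C_r}(r,\sigma).
\]
The function $q$ is $B$-fast, since $q\le v^B$. Hence for some $t'$ and infinitely many $n$,
\[
K^{B,t'}(X\uh n)\le^+|p|\le^+K^A(X\uh n)\le^+K^B(X\uh n).
\]
So $X$ is $B$-shallow. By symmetry, $\D^A=\D^B$.

Finally, let $A$ be 2-random. As $C\le_T\hp$, the set $A$ is ML-random relative to $C$, and $B$ is also 2-random. If one of $A$ and $B$ computed the other, it would compute $C=A\triangle B$. But no 2-random set computes a noncomputable c.e.\ set (see~\cite{DH}).
\end{proof}

\subsection{The amount of depth determines the Turing degree}
The inclusions between classes of deep sets proved in~\cite{BDM} come from pointwise inequalities between the functions $\delta_t$. Such inequalities carry more information than the classes do.

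\begin{Theorem}\label{thm:turing}
Suppose that for every $t$ there is $t'$ with $\delta^A_{t'}\le^+\delta^B_t$ and $\delta^B_{t'}\le^+\delta^A_t$. Then $A\equiv_TB$.
\end{Theorem}
\begin{proof}
The hypothesis gives $\D^A=\D^B$, so $K^A$ and $K^B$ agree up to a constant by Corollary~\ref{cor:LK}. Hence for every $t$ there is $t'$ with $\m^{B,t}\le^\times\m^{A,t'}$ and $\m^{A,t}\le^\times\m^{B,t'}$.

The function that gives each prefix $A\uh r$ the weight $\omega^A(r)$, and all other strings weight $0$, is $A$-fast. So there are a function $q=\m^{B,t_1}$, a time bound $t_2$ and a constant $c$ such that $A$ belongs to
\[
\mathcal P=\{Y:(\forall r)\,[\omega^Y(r)\le c\,q(Y\uh r)]\text{ and }(\forall\sigma)\,[q(\sigma)\le c\,\m^{Y,t_2}(\sigma)]\}.
\]
This is a $\Pi^0_1$ class relative to $B$. Let $Q_n=\sum_{|\sigma|\ge n}q(\sigma)$. It is positive, because $\omega^A(r)>0$ for infinitely many $r$. A program for $\sigma$ runs for at least $|\sigma|$ steps, so every $Y\in\mathcal P$ satisfies
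\[
Q_n\le c\sum_{|\sigma|\ge n}\m^{Y,t_2}(\sigma)\le c\sum_{r\ge n}\omega^Y(r)\le c^2\sum_{r\ge n}q(Y\uh r).
\]
For members of $\mathcal P$ that differ below $n$, the sums on the right are disjoint parts of $Q_n$. Hence $\mathcal P$ has at most $c^2$ members. All of them are isolated, and therefore computable from $B$. So $A\le_TB$, and $B\le_TA$ follows by symmetry.
\end{proof}

\section{An open question about oracles that preserve depth}\label{sec:open}
It remains to understand the inclusion $\D\subseteq\D^A$. The proof in~\cite{BDM} that it holds for ML-random $A$ extends to all sets that are truth-table reducible to an ML-random set. These are the sets that are not \emph{weakly deep} in Bennett's terminology, and one might expect them to be the only examples. They are not.

\begin{Proposition}
There is a weakly deep set $A$ such that for every $t$ there is $t'$ with $\delta_{t'}\le^+\delta^A_t$. In particular, $\D\subseteq\D^A$.
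\end{Proposition}
\begin{proof}
We define a measure $\pi$ such that $\pi$-almost every $A$ is as required. Let $(\nu_e)$ list the partial computable functions from strings to rationals, and let $\eta_e=2^{-e-2}$. Reserve an infinite set of positions for each $e$, these sets being disjoint and uniformly computable.

From stage $e$ on, strategy $e$ repeats the following cycle. It picks a reserved position $x$ larger than the current stage. It waits for a stage beyond $x$ by which $\nu_e$ has converged on all strings of length $x+1$. It then \emph{biases} $x$: for each $\alpha$ of length $x$, the bit $b$ minimizing $\nu_e(\alpha b)$ is \emph{favoured} after $\alpha$, and receives conditional probability $1/2+\eta_e$. At positions that are never biased, both bits have conditional probability $1/2$. This defines $\pi$. Let $\pi_s$ be the measure defined in the same way from the biases introduced by stage $s$.

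For each $e$, at most one of its positions below $s$ is biased after stage $s$. So on cylinders of length $s$, the ratio $\pi/\pi_s$ lies between $\prod_e(1-2\eta_e)>0$ and $\prod_e(1+2\eta_e)<\infty$. Given $t$, the computable function
\[
q(\sigma)=\int\m^{Y,t}(\sigma)\,d\pi_{t(|\sigma|)}(Y)
\]
is therefore within a constant factor of $\int\m^{Y,t}(\sigma)\,d\pi(Y)$. In particular it has finite sum, so $q\le^\times\m^{t'}$ for some $t'$. If $q(\sigma)=0$, then $\delta^Y_t(\sigma)=\infty$ for all $Y$. For the other strings we argue as in~\cite{BDM}. The function
\[
Y\mapsto\sum_{q(\sigma)>0}\m^{Y,t}(\sigma)\,\m(\sigma)/q(\sigma)
\]
has finite $\pi$-integral, so it is finite at $\pi$-almost every $A$. For such $A$, Lemma~\ref{lem:coding}(i) gives $\m^{A,t}(\sigma)\m(\sigma)/q(\sigma)\le^\times\m^A(\sigma)$, and hence $\delta_{t'}\le^+\delta^A_t$.

Now let $\Phi$ be a truth-table functional. The image $\nu$ of $\mu$ under $\Phi$ takes computable rational values on cylinders, so it is given by some $\nu_e$. Strategy $e$ then biases an infinite computable sequence of positions. Let $V_n$ be the clopen class of sets that take the favoured bit at no fewer than $(1+\eta_e)n/2$ of the first $n$ of these positions. By the law of large numbers, $\pi$-almost every $A$ lies in almost all $V_n$. Under $\nu$, each favoured bit has conditional probability at most $1/2$, so $\nu(V_n)\le\exp(-\eta_e^2n/2)$ by Hoeffding's inequality. The classes $\Phi^{-1}(V_n)$ thus form a Solovay test, and $\Phi$ maps no ML-random set to such an $A$.

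There are only countably many choices of $t$ and $\Phi$, so the proposition follows.
\end{proof}

\begin{Question}
Is there a natural characterization of the oracles $A$ with $\D\subseteq\D^A$? Is the class of these oracles arithmetical?
\end{Question}

\end{document}
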